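\documentclass[aps,twocolumn,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\begin{document}

\title{Binding inequalities and a common molecular description of the
$T_{cc}^+(3875)$ and the $X(3872)$ from light-meson exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Contact-range theories saturated by $\sigma$, $\rho$ and $\omega$ exchange
overbind the $X(3872)$ when they are calibrated to the $T_{cc}^+(3875)$.
This tension has been found numerically for particular parameters, and has
been read as evidence of a compact component in the $T_{cc}^+$.
Here we identify its origin and remove it.
We prove that it holds for all couplings, ranges and regulators, with
physical thresholds and the $D^*D^*$ channel included, whenever the central
and spin-spin terms of vector meson exchange are non-negative.
For the original saturated couplings it also survives the pion tensor force
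iterated to all orders.
We then solve the contact-range theory without the sign restriction.
For every regulator, exactly one set of couplings reproduces the two masses
and the isospin breaking of the $X(3872)$, and its spin-spin term is
negative.
Its ratio to the central term is about $-0.27$, almost independently of
the cutoff.
No compact state is needed, and the spin ordering of the partners is
reversed.
Finally, for arbitrary spin dependence, a $T_{cc}^+$ bound by $\sigma$,
$\rho$ and $\omega$ exchange implies a $J^{PC}=1^{+-}$ state lighter than
the $X(3872)$.
\end{abstract}

\maketitle

\section{Introduction}

The $T_{cc}^+(3875)$ and the $X(3872)$ are the two best measured candidates
for a bound state of two charmed mesons.
Their poles lie below the $D^0D^{*+}$ and $D^0\bar{D}^{*0}$ thresholds
by~\cite{LHCb,Ji25}
\begin{eqnarray}
B_T &=& 0.36 \pm 0.04\,{\rm MeV}\, , \nonumber \\
B_X &=& 0.16^{+0.07}_{-0.06}\,{\rm MeV}\, , \label{eq:data}
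\end{eqnarray}
respectively.
The decays of the $X(3872)$ into $J/\psi\rho$ and $J/\psi\omega$ also give
the ratio of its isovector and isoscalar couplings to
$D^*\bar{D}$~\cite{Ji25,Dong26},
\begin{eqnarray}
A = 0.26 \pm 0.02\, , \label{eq:A}
\end{eqnarray}
up to OZI-violating corrections of about $10\%$.

Light-meson exchange relates the two systems, with vector mesons giving
twice as much central attraction to the $X(3872)$ as to the
$T_{cc}^+$~\cite{Dong21}.
Peng, Yan and Pavon Valderrama~\cite{PYV} saturated a contact-range theory
with $\sigma$, $\rho$ and $\omega$ exchange.
They found that for most parameter choices the two states cannot both be
molecular, while leaving open the case of a much stronger scalar exchange.
Recently Peng, Geng and Xie~\cite{PGX} added the physical thresholds,
S-wave pion exchange and a variable fraction of the Dirac-delta term of
vector meson exchange.
Their $X(3872)$ is at best $5$--$12\,{\rm MeV}$ too light, from which they
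infer that the $T_{cc}^+$ mixes with a compact $cc\bar{u}\bar{d}$ state.
Neither calculation includes the $D^*D$-$D^*D^*$ coupling or the tensor
force.

In contrast, finite-range one boson exchange models with pions do
accommodate both states~\cite{Li13,Li21,Zhu24}, and one of them even
underbinds the $X(3872)$~\cite{Wang23}.
All these are numerical results for specific potentials, and they leave
three questions.
Which assumption causes the tension?
Can a theory with only the $\sigma$, $\rho$ and $\omega$ operators avoid
it?
Which observation would tell the two situations apart?

We answer them by comparing Hamiltonians, a technique familiar from
hadron mass inequalities~\cite{Nussinov}.
The key observation is that the flavor factor of the isoscalar $D^*D$
system equals that of the {\it neutral} $D^{*0}\bar{D}^0$ channel.
The $T_{cc}^+$ wave function is thus a trial function for the hidden charm
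sector.
This turns the tension into an inequality valid for all parameter values,
which rests on the sign of the spin-spin term.
If this sign is left free, Eqs.~(\ref{eq:data}) and (\ref{eq:A}) have a
unique and purely molecular solution, which lies outside the range
explored in Refs.~\cite{PYV,PGX}.

\section{Light-meson exchange Hamiltonian}
\label{sec:H}

With a flavor-blind scalar and degenerate $\rho$ and $\omega$ mesons, as in
Refs.~\cite{PYV,PGX}, the potential between two S-wave charmed mesons is
\begin{eqnarray}
V = V_S + F\,V_V\, , \qquad
F = \zeta + \vec{\tau}_1\cdot\vec{\tau}_2\, , \label{eq:V}
\end{eqnarray}
where $\zeta=+1$ for two mesons and $\zeta=-1$ for a meson and an
antimeson.
For $I=0,1$ this gives $F=-2,+2$ in the doubly charmed sector and $F=-4,0$
in the hidden charm one.
In the basis of neutral and charged meson-antimeson pairs the latter reads
\begin{eqnarray}
F = -2\begin{pmatrix} 1 & 1 \\ 1 & 1 \end{pmatrix}\, . \label{eq:F}
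\end{eqnarray}

For S-waves, heavy-quark spin symmetry makes $V_S$ spin independent and
restricts $V_V$ to
\begin{eqnarray}
V_V = V_E + V_M\,\Sigma\, , \qquad
\Sigma = \vec{\sigma}_{L1}\cdot\vec{\sigma}_{L2}\, , \label{eq:VV}
\end{eqnarray}
with $\vec{\sigma}_{Li}$ the light-quark Pauli matrices.
We allow $V_S$, $V_E$ and $V_M$ to be any Hermitian, energy-independent
and short-ranged operators, local or not.

The matrix elements of $\Sigma$ are standard~\cite{Nieves12}.
We have $\Sigma=1$ for the $1^{++}$ and $2^{++}$ systems and for the
isovector $D^*D$ one.
For the $1^{+-}$ ($D^*\bar{D}$, $D^*\bar{D}^*$) and isoscalar $1^+$
($D^*D$, $D^*D^*$) systems, and for the $J=0$ systems of two pseudoscalars
or two vectors, we have
\begin{eqnarray}
\Sigma_{J=1} = \begin{pmatrix} -1 & 2 \\ 2 & -1 \end{pmatrix} , \quad
\Sigma_{J=0} = \begin{pmatrix} 0 & \sqrt{3} \\ \sqrt{3} & -2
\end{pmatrix} . \label{eq:Sigma}
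\end{eqnarray}
Their eigenvalues are $1$ and $-3$, and hence $\Sigma\leq 1$.

A contact-range theory with regulator $f(p)$ is the special case
\begin{eqnarray}
V = -C\,|f\rangle\langle f|\, , \qquad
C = s - F\,(v + w\,\Sigma)\, , \label{eq:contact}
\end{eqnarray}
where $C>0$ is attractive.
The saturation of Ref.~\cite{PYV} gives $s/v=6.0$, or $3.8$--$10.0$ when
the scalar mass is varied, together with
\begin{eqnarray}
\frac{w}{v} = \frac{\kappa_V^2 m_V^2}{6M^2} = 0.92\, ,
\end{eqnarray}
for $\kappa_V=2.85$, $m_V=775\,{\rm MeV}$ and $M=938.9\,{\rm MeV}$.
Ref.~\cite{PGX} multiplies this ratio by $1-\delta_a$, with
$0\leq\delta_a\leq1$.
In both works $v>0$ and $w\geq0$.

We keep the physical thresholds~\cite{PDG}.
The $D^+D^{*0}$ threshold is $\delta_T=1.41\,{\rm MeV}$ above $D^0D^{*+}$,
and $D^+D^{*-}$ is $\delta_X=8.23\,{\rm MeV}$ above $D^0\bar{D}^{*0}$.
In both sectors the lowest two-vector threshold is at
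$\Delta=m(D^{*0})-m(D^0)=142.0\,{\rm MeV}$.
The mesons are taken to be stable, and the kinetic energy is $K=p^2/2\mu$
with a common $\mu=967.7\,{\rm MeV}$.

\section{Binding inequalities}
\label{sec:ineq}

In this section we derive three inequalities.
The first is the general form of the tension, the second concerns the
negative C-parity partner of the $X(3872)$, and the third includes pions.
Here $B_T>0$ and $B_X$ denote the binding energies of the lowest $1^+$
doubly charmed and $1^{++}$ hidden charm states of the Hamiltonian.

\subsection{The $X(3872)$ from the $T_{cc}^+$}
\label{subsec:nogo}

Suppose that $V_E\geq0$ and $V_M\geq0$ as operators.
This covers Eq.~(\ref{eq:contact}) with $v,w\geq0$ and any regulator, as
well as Yukawa potentials without their Dirac-delta terms.
Then, for every $V_S$,
\begin{eqnarray}
B_X \geq B_T\, . \label{eq:weak}
\end{eqnarray}
If in addition the isovector $D^*\bar{D}$ system does not bind,
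\begin{eqnarray}
B_X &\geq& b_T + \sqrt{b_T^2+\frac{\delta_X^2}{4}} - \frac{\delta_X}{2}\, ,
\label{eq:strong} \\
b_T &=& B_T + \frac{B_T\,\delta_T}{2B_T+\delta_T}\, . \label{eq:bT}
\end{eqnarray}

For the proof we define $h=K+V_S$ and $U=V_E+V_M\geq0$, and call $-b$ the
bottom of the spectrum of $h-2U$.
The isovector $D^*\bar{D}$ Hamiltonian is $h$, so the additional condition
means $h\geq0$.
There are three steps:
\begin{itemize}
\item[(i)] The doubly charmed Hamiltonian is
\begin{eqnarray}
H_T = (H_0\oplus H_1) + \delta_T\,\Pi\, , \label{eq:HT}
\end{eqnarray}
where $H_I$ acts on isospin $I$ and $\Pi$ projects on $D^+D^{*0}$.
The isovector block is $H_1=h+2U$.
The isoscalar one acts on ($D^*D$, $D^*D^*$) and is
\begin{eqnarray}
H_0 &=& h-2U+2V_M(1-\Sigma)+{\rm diag}(0,\Delta) \nonumber \\
&\geq& {\rm diag}(-b,\Delta-b)\, .
\end{eqnarray}
We have used that $V_M$ and $1-\Sigma$ are non-negative and act on
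different spaces.
Since $H_1\geq h-2U$ and $\Pi\geq0$, we get $H_T\geq-b$, that is,
$b\geq B_T$.

\item[(ii)] If $h\geq0$, then $H_1\geq0$.
Let $n_0$, $n_1$ and $n_*$ be the norms of the isoscalar $D^*D$, isovector
$D^*D$ and $D^*D^*$ components of the $T_{cc}^+$.
The triangle inequality gives $\langle\Pi\rangle\geq(n_0-n_1)^2/2$.
From $\langle H_T+B_T\rangle=0$ we obtain
\begin{eqnarray}
0 &\geq& (B_T-b)\,n_0^2 + B_T\,n_1^2
+ \frac{\delta_T}{2}(n_0-n_1)^2 \nonumber \\
&& +\,(\Delta+B_T-b)\,n_*^2 \nonumber \\
&\geq& (b_T-b)\,n_0^2 + (\Delta+B_T-b)\,n_*^2\, , \label{eq:norms}
\end{eqnarray}
where the last line is the minimum over $n_1$.
Were $b<b_T$, the last line would force $n_0=n_*=0$, and the first
inequality would then force $n_1=0$.
Hence $b\geq b_T$.

\item[(iii)] From Eq.~(\ref{eq:F}), the $1^{++}$ Hamiltonian is
\begin{eqnarray}
H_X = \begin{pmatrix} h-2U & -2U \\ -2U & h-2U+\delta_X \end{pmatrix} .
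\end{eqnarray}
We use the ground state $\psi$ of $h-2U$ as trial function in both
channels.
With $u=\langle\psi|2U|\psi\rangle$, the lowest eigenvalue of the
resulting $2\times2$ matrix gives
\begin{eqnarray}
B_X \geq b + \sqrt{u^2+\frac{\delta_X^2}{4}} - \frac{\delta_X}{2}\, .
\end{eqnarray}
This proves Eq.~(\ref{eq:weak}).
If $h\geq0$ we also have $u=b+\langle\psi|h|\psi\rangle\geq b\geq b_T$,
which proves Eq.~(\ref{eq:strong}).
\end{itemize}

Equation~(\ref{eq:weak}) is an equality for pure scalar exchange, but then
the isovector systems bind too.
Their poles are instead found to be virtual states or
resonances~\cite{Albaladejo15,Zhang24,Sadl}, so the relevant bound is
Eq.~(\ref{eq:strong}).
It gives $b_T=0.60\,{\rm MeV}$ and
\begin{eqnarray}
B_X \geq 0.64 \pm 0.07\,{\rm MeV}\, ,
\end{eqnarray}
which is four times the value in Eq.~(\ref{eq:data}) and more than four
standard deviations above it.
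Particular couplings, such as those of Refs.~\cite{PYV,PGX}, overbind by
much more.
What the bound shows is that no choice within this class works: neither a
stronger scalar meson, nor another regulator, nor the $D^*D^*$ channel
removes the tension.

\subsection{The negative C-parity partner}
\label{subsec:odd}

We now drop Eq.~(\ref{eq:VV}) and all sign conditions, and keep only the
flavor structure of Eq.~(\ref{eq:V}).
The operators $V_S$ and $V_V$ may contain tensor, spin-orbit, Dirac-delta
and heavy-spin dependent terms.
We assume that the isovector doubly charmed system does not bind, in line
with the absence of isospin partners of the $T_{cc}^+$~\cite{LHCb}.
Then there is a $1^{+-}$ state $\tilde{X}$ with
\begin{eqnarray}
M(\tilde{X}) &\leq& M(T_{cc}^+) - \left[m(D^{*+})-m(D^{*0})\right]
\nonumber \\ &=& 3871.3\,{\rm MeV}\, . \label{eq:odd}
\end{eqnarray}

To see this, consider the $J^P=1^+$ space-spin wave functions that are odd
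under the exchange of the two mesons.
Bose statistics assigns them to the isoscalar doubly charmed system, while
for a meson-antimeson pair they are the $C=-1$ states.
The isoscalar doubly charmed block and the neutral hidden charm block both
have $F=-2$ and the same splitting $\Delta$.
They are therefore the same operator $H_0$.
In Eq.~(\ref{eq:HT}) we have $H_1\geq0$ and $\Pi\geq0$, so $H_0$ has an
eigenvalue at or below $-B_T$.
Its eigenvector, with no charged component added, is a $1^{+-}$ trial
state.
This gives $M(\tilde{X})\leq m(D^0)+m(D^{*0})-B_T$, which is
Eq.~(\ref{eq:odd}).

The opposite ordering holds for the potentials of
Sect.~\ref{subsec:nogo}.
There $-F\,V_M(1-\Sigma)\geq0$, and the $D^*\bar{D}^*$ thresholds lie
above the $D^*\bar{D}$ ones.
The $1^{+-}$ Hamiltonian is then bounded below by $H_X\oplus H_X$, and no
$1^{+-}$ molecule is lighter than the $X(3872)$.

\subsection{The pion tensor force}
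\label{subsec:pion}

Pions do not follow Eq.~(\ref{eq:V}) and need a separate argument, for
which we keep the $D^*D$ and $D^*\bar{D}$ channels only.
As $m(D^*)-m(D)\approx m_\pi$, we set the effective pion mass to
zero~\cite{Suzuki,Zhu24}.
We subtract the Dirac-delta term, as in Ref.~\cite{PGX}.
What remains is a tensor force, which is the same in the isoscalar
$T_{cc}^+$ and $X(3872)$ channels~\cite{Li21}:
\begin{eqnarray}
V_t^{ij} = -c\,f(p')\,(3\hat{q}^i\hat{q}^j-\delta^{ij})\,f(p)\, .
\end{eqnarray}
Here $i,j$ are the $D^*$ polarizations, $\vec{q}=\vec{p}\,'-\vec{p}$, and
$c=g^2/4f_\pi^2=9.6\,{\rm GeV}^{-2}$ for $g=0.57$ and
$f_\pi=92.1\,{\rm MeV}$.
We add S-wave contact terms, with isoscalar couplings $C_T$ and $C_X$, and
again assume $H_1\geq0$.
Let
\begin{eqnarray}
G(B) = \frac{1}{\Phi(B)} =
\int\frac{d^3\vec{p}}{(2\pi)^3}\,\frac{f^2(p)}{B+p^2/2\mu}\, .
\end{eqnarray}
For any regulator with $\theta=c^2G^2(b_T)<1$, and to all orders in $V_t$,
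we will show that
\begin{eqnarray}
\frac{C_X}{C_T} \leq
\frac{\Phi(B_X+\delta_X/2)}{(1-\theta)\,\Phi(b_T)}\, . \label{eq:pion}
\end{eqnarray}

For the numerator we use isoscalar S-wave trial functions.
They have $\langle V_t\rangle=0$ and a mean threshold $\delta_X/2$, so
that $C_X\leq\Phi(B_X+\delta_X/2)$.

For the denominator we need a lower bound on $V_t$.
Between the regulators, its coordinate space form is $3c\,S/4\pi r^3$ with
$S^{ij}=3\hat{r}^i\hat{r}^j-\delta^{ij}$.
From $S^2=S+2$, the S-S, S-D and D-D elements of $S$ are $0$, $\sqrt{2}$
and $1$.
The D-D block is thus repulsive and can be dropped.

The kernel from an S-wave of momentum $p$ to a D-wave of momentum $p'$ is,
up to a phase, $\sqrt{2}\,c\,f(p')f(p)\,t(p/p')$.
Here $t$ is the angular average of $P_2(\hat{q}\cdot\hat{p}')$,
\begin{eqnarray}
t(x) = 1-\frac{3x^2}{4}\int_{-1}^1 dz\,\frac{1-z^2}{1+x^2-2xz}\, .
\end{eqnarray}
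For $x\leq1$ we expand the denominator in Chebyshev polynomials of the
second kind and find
\begin{eqnarray}
t(1/x) &=& \sum_{n\geq1}\frac{3\,x^{2n}}{(2n-1)(2n+1)(2n+3)}
\leq \frac{x^2}{4}\, , \nonumber \\
t(x) &=& 1-x^2+x^2\,t(1/x) \leq 1-\frac{3x^2}{4}\, .
\end{eqnarray}
Both are non-negative, so $t^2(x)+t^2(1/x)\leq1$.

Now take the S-D block of $(K+b_T)^{-1/2}V_t(K+b_T)^{-1/2}$.
After symmetrizing the integrand in $p$ and $p'$, the previous inequality
shows that its squared Hilbert-Schmidt norm is at most $\theta$.
With $e_L=\langle\psi_L|K+b_T|\psi_L\rangle$ for $L=S,D$, we get
\begin{eqnarray}
\langle\psi|K+b_T+V_t|\psi\rangle &\geq&
e_S+e_D-2\sqrt{\theta\,e_Se_D} \nonumber \\
&\geq& (1-\theta)\,e_S \nonumber \\
&\geq& (1-\theta)\,\Phi(b_T)\,|\langle f|\psi\rangle|^2 ,
\end{eqnarray}
where the last step is the Cauchy-Schwarz inequality.
By Eq.~(\ref{eq:norms}) with $n_*=0$, the isoscalar doubly charmed block
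has a state bound by at least $b_T$.
For that state the left-hand side is positive and at most
$C_T|\langle f|\psi\rangle|^2$.
Hence $C_T\geq(1-\theta)\Phi(b_T)$, which completes the proof.

For a Gaussian regulator, $f=e^{-p^2/\Lambda^2}$, we have
\begin{eqnarray}
G(B) = \frac{\mu\Lambda}{(2\pi)^{3/2}}
\left[1-\sqrt{\pi}\,y\,e^{y^2}{\rm erfc}(y)\right] , \label{eq:G}
\end{eqnarray}
with $y=2\sqrt{\mu B}/\Lambda$.
For $\Lambda=0.5$, $0.75$ and $1\,{\rm GeV}$ we find $\theta=0.06$, $0.16$
and $0.29$, and the observed masses require $C_X/C_T\leq1.39$, $1.42$ and
$1.62$.
The couplings of Ref.~\cite{PYV} give $(s+4v+4w)/(s+2v-2w)=1.74$--$2.88$,
so they remain excluded.
The bound is too weak to exclude the endpoint $\delta_a=1$ of
Ref.~\cite{PGX}, where the ratio is $1.25$.

\section{Calibration}
\label{sec:calibration}

We return to the contact-range theory of Eq.~(\ref{eq:contact}), with all
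its coupled channels, and leave $s$, $v$ and $w$ free.
The result is the converse of Sect.~\ref{subsec:nogo}.
For any regulator and any inputs with $0<B_X<B_T$ and $0<A<1$, exactly one
set of couplings reproduces them.
This set has $s>0$, $v>0$ and $w<0$.

\subsection{Solving for the couplings}

Let $B_i$ be the distance from a pole to the threshold of channel $i$.
The vertices $g_i$ satisfy $g_i=\sum_j C_{ij}G(B_j)\,g_j$, so the poles
are the solutions of
\begin{eqnarray}
\det\left[\,{\rm diag}\,\Phi(B_i)-C\,\right]=0\, . \label{eq:pole}
\end{eqnarray}

The $X(3872)$ fixes the isoscalar and isovector couplings
$C_0=s+4(v+w)$ and $C_1=s$, a step we take from
Refs.~\cite{Hidalgo,Zhang24,Dong26}.
In terms of the neutral and charged vertices, $A=(g_n-g_c)/(g_n+g_c)$.
With $G_\pm=[G(B_X)\pm G(B_X+\delta_X)]/2$, the vertex equation in the
isospin basis gives
\begin{eqnarray}
\frac{1}{C_0}=G_++A\,G_-\, , \qquad
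\frac{1}{C_1}=G_++\frac{G_-}{A}\, . \label{eq:C01}
\end{eqnarray}
Thus $C_0>C_1>0$.
We define $\bar{C}=(C_0+C_1)/2$.
The neutral component of the vertex equation is
\begin{eqnarray}
\left[\Phi(B_X)-\bar{C}\right]G(B_X)\,g_n =
\frac{C_0-C_1}{2}\,G(B_X+\delta_X)\,g_c\, , \nonumber
\end{eqnarray}
and since $g_c/g_n>0$ it implies $\bar{C}<\Phi(B_X)$.

For the $T_{cc}^+$ the isovector coupling is $C'=2C_1-\bar{C}<\bar{C}$,
and the only unknown left is $z=-4w$.
We write $\Phi_\pm=[\Phi(B_T+\delta_T)\pm\Phi(B_T)]/2$ and
$\Phi_*=\Phi(B_T+\Delta)$.
In the basis of isoscalar $D^*D$, isovector $D^*D$ and $D^*D^*$,
Eq.~(\ref{eq:pole}) is
\begin{eqnarray}
\begin{vmatrix}
\Phi_+-\bar{C}-z & \Phi_- & z \\
\Phi_- & \Phi_+-C' & 0 \\
z & 0 & \Phi_*-\bar{C}-z
\end{vmatrix}=0\, .
\end{eqnarray}
Eliminating the isovector channel leaves $(a-z)(a_*-z)=z^2$, where
\begin{eqnarray}
a=\Phi_+-\frac{\Phi_-^2}{\Phi_+-C'}-\bar{C}\, , \qquad
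a_*=\Phi_*-\bar{C}\, .
\end{eqnarray}
The quadratic terms cancel, and the solution is unique:
\begin{eqnarray}
w=-\frac{1}{4}\,\frac{a\,a_*}{a+a_*}\, , \qquad
v=\frac{C_0-C_1}{4}-w\, . \label{eq:w}
\end{eqnarray}

The signs follow from $C'<\bar{C}<\Phi(B_X)<\Phi(B_T)$.
This chain gives $\Phi_+-C'>\Phi_-$, hence $a>\Phi(B_T)-\bar{C}>0$, and it
also gives $a_*>0$.
Therefore $w<0$ and $v>0$.
Moreover $z<\min(a,a_*)$, so the matrix in Eq.~(\ref{eq:pole}) is positive
semidefinite in both sectors and the two poles are ground states.

\begin{table}[t]
\begin{tabular}{|c|cccccc|c|}
\hline\hline
$\Lambda$ & $C_0$ & $s$ & $a$ & $a_*$ & $v$ & $w$ & $w/v$ \\
\hline
$0.5$ & $1.277$ & $0.700$ & $0.233$ & $5.81$ & $0.200$ & $-0.056$ &
$-0.28$ \\
$1.0$ & $1.142$ & $0.787$ & $0.143$ & $2.07$ & $0.122$ & $-0.033$ &
$-0.27$ \\
\hline
$\infty$ & $58.2$ & $-138.7$ & $81.8$ & $565$ & $67.1$ & $-17.9$ &
$-0.27$ \\
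\hline\hline
\end{tabular}
\caption{Couplings from Eqs.~(\ref{eq:C01}) and (\ref{eq:w}) for the
central inputs and a Gaussian regulator, with $\Lambda$ in GeV.
The first two rows are in units of $\Phi(0)$.
The last row gives, in MeV, the coefficient of
$\sqrt{2\pi}\,\Phi(0)/\Lambda$, after subtracting $\Phi(0)$ from $C_0$ and
$s$.}
\label{tab:couplings}
\end{table}

The values are listed in Table~\ref{tab:couplings}.
The limit $\Lambda\to\infty$ exists and amounts to replacing $\Phi(B)$ by
the wave number $\sqrt{2\mu B}$.
As a check, its first two entries correspond to poles at $1.75$ and
$9.94\,{\rm MeV}$ below threshold, as found in Ref.~\cite{Dong26}.
For all three cutoffs
\begin{eqnarray}
\frac{w}{v}\approx-0.27\, . \label{eq:ratio}
\end{eqnarray}
This stability has a simple reason.
The two isoscalar couplings differ by $2v+6w$, and they must be nearly
equal because both states are shallow, so $w/v$ is close to $-1/3$.

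At $\Lambda=1\,{\rm GeV}$, the cutoff of Ref.~\cite{PYV}, we obtain
$s/v=6.4$, to be compared with the saturated value of $6.0$.
That is, the data agree with saturation for the spin-independent terms and
disagree only for the spin-spin one.

\subsection{Origin of the sign}

A negative $w$ does not require a new exchange.
With its Dirac-delta term and its momentum dependence, the central
potential is
\begin{eqnarray}
V(\vec{q}\,) = -\frac{g_S^2}{m_S^2+q^2}
+ \frac{F\,g_V^2}{m_V^2+q^2}
\left[1-\frac{\kappa_V^2\,q^2}{6M^2}\,\Sigma\right] , \label{eq:OBE}
\end{eqnarray}
with $g_S$ and $g_V$ the scalar and vector couplings.
The coefficient of $\Sigma$ in the bracket is negative for all $q\neq0$.
Matching at $q=0$, as in Ref.~\cite{PGX}, sets it to zero even when the
Dirac-delta term is fully retained.

In fact Eq.~(\ref{eq:OBE}) reproduces both masses with the couplings of
Refs.~\cite{PYV,PGX} unchanged.
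Let us multiply it by a free normalization $N$, as in these works, and
impose a sharp cutoff $f=\Theta(\Lambda-p)$.
The value $N_T$ that places the doubly charmed ground state at $B_T$ is
given by
\begin{eqnarray}
\frac{1}{N_T}=\sup_\psi
\frac{\langle\psi|-V|\psi\rangle}{\langle\psi|H_{\rm free}+B_T|\psi\rangle}
\, ,
\end{eqnarray}
and likewise for $N_X$.
Both suprema are continuous in $\Lambda$, and we compare them in two
limits:
\begin{itemize}
\item[(a)] For $\Lambda\to0$ the kinetic energy vanishes and the potential
tends to Eq.~(\ref{eq:contact}) with $w=0$.
To leading order $1/N_T\leq(s+2v)\|f\|^2/B_T$, while a neutral trial
function gives $1/N_X\geq(s+2v)\|f\|^2/B_X$.
Thus $N_X<N_T$.

\item[(b)] For $\Lambda\to\infty$, the isoscalar $D^*D$ element of
$-V(\vec{q}\,)$ is bounded below by a positive constant, so $1/N_T$
diverges.
In the $1^{++}$ system the Dirac-delta term is repulsive, and the Yukawa
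terms are bounded by a multiple of $K$ (Hardy's inequality).
Thus $1/N_X$ stays bounded above and $N_X>N_T$.
\end{itemize}
Consequently $N_X=N_T$ at some intermediate cutoff.

The argument does not locate this cutoff, for which we only have an
estimate.
The bracket in Eq.~(\ref{eq:OBE}) reproduces Eq.~(\ref{eq:ratio}) at
$q\approx0.42\,{\rm GeV}$.
A zero-energy contact-range state samples
$\langle q^2\rangle=2\Lambda^2/3$, which suggests the natural value
$\Lambda\approx0.5\,{\rm GeV}$.
The models of Refs.~\cite{Li13,Zhu24,Wang23} contain this term, so there
is no conflict between them and Sect.~\ref{subsec:nogo}.

\subsection{Error estimations}
\label{subsec:errors}

The previous results are exact for the Hamiltonians we have specified.
The following are estimates of what these Hamiltonians leave out:
\begin{itemize}
\item[(i)] Varying $A$ from $0.20$ to $0.32$ at $\Lambda\to\infty$ moves
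$w/v$ only from $-0.26$ to $-0.27$.
However, $w$ itself moves from $-24$ to $-14\,{\rm MeV}$, and the deeper
binding energies below are uncertain by about a factor of two.

\item[(ii)] Short-range isospin breaking is a percent effect, and the
$D^*D$ and $D^*\bar{D}$ reduced masses differ by at most $0.2\%$.
The mismatch that $w$ compensates is much larger, $a/\bar{C}=15$--$24\%$
for the two finite cutoffs.

\item[(iii)] With $w=0$ but independent $\rho$ and $\omega$ terms we would
have $C_0-C_1=4v_\rho$ and $C_0-C_T=2v_\omega$.
At $\Lambda=1\,{\rm GeV}$ this requires $v_\omega/v_\rho\approx0.2$, a
gross violation of nonet symmetry.

\item[(iv)] At second order the pion tensor force resembles an attractive
contact term, nine times larger for isoscalars than for isovectors.
It then reduces $a$ by up to about $\frac{4}{9}\,\theta\,\Phi(b_T)$.
This is one seventh of $a$ at $\Lambda=0.5\,{\rm GeV}$, but it is
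comparable to $a$ at $1\,{\rm GeV}$.
With explicit pions we thus expect $w<0$ for soft cutoffs, though we have
not proven it.
\end{itemize}

\section{Predictions}
\label{sec:predictions}

\begin{table}[t]
\begin{tabular}{|cc|ccc|c|}
\hline\hline
System & $I(J^{P(C)})$ & $\Lambda=0.5$ & $1.0$ & $\infty$ &
Ref.~\cite{PYV} \\
\hline
$D\bar{D}$ & $0(0^{++})$ & $4.0$ & $5.9$ & $13$ & $1.5^V$ \\
$D^*\bar{D}$ & $0(1^{+-})$ & $7.8$ & $13$ & $34$ & $22^V$ \\
$D^*\bar{D}^{*\,\dagger}$ & $0(0^{++})$ & $11$ & $18$ & $38$ & -- \\
$D^*\bar{D}^{*\,\dagger}$ & $0(1^{+-})$ & $7.2$ & $11$ & $21$ & $19^V$ \\
$D^*\bar{D}^*$ & $0(2^{++})$ & $1.3$ & $1.5$ & $1.8$ & $5.5$ \\
$D_s\bar{D}_s$ & $0(0^{++})$ & $0.2$ & $0.1$ & $0.0$ & $8.2^V$ \\
\hline
$D^*D^{*\,\dagger}$ & $0(1^+)$ & $0.8$ & $0.7$ & $0.5$ & $21^V$ \\
$D^*D^*$ & $1(0^+)$ & -- & -- & -- & $7.7^V$ \\
\hline\hline
\end{tabular}
\caption{Binding energies in MeV, relative to the isospin-averaged
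thresholds, for the couplings of Table~\ref{tab:couplings}.
The last column is the spectrum of Ref.~\cite{PYV} with the $X(3872)$ as
input.
A superscript $V$ marks a virtual state, a dash means that there is no
pole near threshold, and a dagger means that the coupling to the lower,
open channel is neglected.}
\label{tab:spectrum}
\end{table}

The partners follow from Eqs.~(\ref{eq:Sigma}), (\ref{eq:G}) and
(\ref{eq:pole}) with no further parameters, and are listed in
Table~\ref{tab:spectrum}.
We use isospin-averaged thresholds and the common reduced mass, the latter
amounting to an error of up to $4\%$ in the couplings.
For $D_s\bar{D}_s$ we also assume nonet symmetry, which gives $F=-2$.

In the hidden charm sector the isoscalar $D^*\bar{D}^*$ attraction now
decreases from $J=0$ to $J=2$, which is the reverse of Ref.~\cite{PYV}.
Three entries can be compared with information that was not used in the
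calibration:
\begin{itemize}
\item[(i)] The $1^{+-}$ state required by Eq.~(\ref{eq:odd}) lies at
$3868$ and $3863\,{\rm MeV}$ for $\Lambda=0.5$ and $1\,{\rm GeV}$, and at
$3842\,{\rm MeV}$ for $\Lambda\to\infty$.
COMPASS has reported a still unconfirmed signal at
$3860.0\pm10.4\,{\rm MeV}$, for which negative C-parity was
suggested~\cite{COMPASS}.
Such a molecule has appeared before in specific
models~\cite{Gamermann07,Dong21b}.
What is new here is that the $T_{cc}^+$ forces it.

\item[(ii)] The $D\bar{D}$ state is bound by $4$--$6\,{\rm MeV}$ for the
finite cutoffs, while the lattice gives
$4.0^{+5.0}_{-3.7}\,{\rm MeV}$~\cite{Prelovsek}.

\item[(iii)] The $D_s\bar{D}_s$ system has a pole at threshold, a natural
candidate for the $X(3960)$.
It is shallower than the pole fitted in Ref.~\cite{Ji22}, which is
$9\pm3\,{\rm MeV}$ below threshold.
\end{itemize}

In the doubly charmed sector the isoscalar $D^*D^*$ partner of the
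$T_{cc}^+$ remains close to threshold.
The isovector couplings have eigenvalues $s-2(v+w)$ and $s-2(v-3w)$.
Both are smaller than $s$, which is itself below the critical value
$\Phi(0)$.
Hence no isovector state binds, and in the SU(3) limit neither does any
other member of the sextet.
The $J=0$ $D^*D^*$ system, which was the most attractive doubly charmed
configuration in Ref.~\cite{PYV}, has $C=s-2v+4w$ and is now the least
attractive one.

\section{Conclusions}

We have traced the tension between the molecular descriptions of the
$T_{cc}^+(3875)$ and the $X(3872)$ to the sign of the spin-spin term in
vector meson exchange.
If this term is non-negative, as in Refs.~\cite{PYV,PGX}, the $X(3872)$
overbinds for all couplings and regulators.
If its sign is free, the two masses and the isospin breaking of the
$X(3872)$ determine a unique contact-range theory, with $w/v\approx-0.27$.
This is the sign of the magnetic term at any nonzero momentum transfer.
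The tension is therefore not by itself evidence of a compact
$cc\bar{u}\bar{d}$ component.

Within the $\sigma$, $\rho$ and $\omega$ picture the two possibilities can
be told apart in the hidden charm sector.
If these exchanges bind the $T_{cc}^+$, there is a $1^{+-}$ molecule at or
below $3871.3\,{\rm MeV}$.
If the spin-spin term is non-negative and the $T_{cc}^+$ needs a compact
state, there is none below the $X(3872)$.
The $J/\psi\eta$ and $\eta_c\omega$ channels are the natural places to
look for it.

The main limitation is the treatment of pions.
We have shown that their tensor force does not rescue the couplings of
Ref.~\cite{PYV}, but Eqs.~(\ref{eq:strong}) and (\ref{eq:odd}) are proven
only without them.
Indeed, a model with unsubtracted pion exchange finds the $1^{+-}$ pole to
be a shallow virtual state~\cite{Wang23}.
Extending the calibration of Sect.~\ref{sec:calibration} to dynamical
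pions remains to be done.

\end{document}
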